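\documentclass[12pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ma}{\mathrm{ma}}
\newcommand{\fr}{\mathrm{fr}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Sensitivity of chemical reaction networks:\\
transitivity and hierarchy under mass action kinetics}
\author{Claude}
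\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which steady-state concentrations and fluxes respond to which rate perturbations, when some or all reactions of a network obey mass action kinetics. The transitivity theorem of Brehm and Fiedler, and the hierarchy theorems built on it, treat all rate derivatives as independent variables and therefore exclude this case. We first prove an exact transitivity law for every regular network, with any mixture of mass action and free kinetics, and with conservation laws. We then introduce the \emph{channel defect} of a network. It vanishes in the setting of Brehm and Fiedler. For mass action it is at most the codimension of the span of the reversible reactions in the stoichiometric subspace. If the defect is at most one, influence is transitive in a strong sense, and every zero response of a concentration monomial is caused by a buffering subspace. If the defect is zero, influence is reachability in an explicit directed graph. This determines the influence pattern of every reversible mass action network. The bound one is optimal: both conclusions fail for a network of defect two. They also fail for a weakly reversible network.
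\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

The stoichiometry of a reaction network is usually much better known than its rate constants. Structural sensitivity analysis, initiated by Mochizuki and Fiedler \cite{MF15}, asks what stoichiometry alone reveals about the response of a steady state. One writes $j^*\leadsto\beta$, and says that $j^*$ \emph{influences} $\beta$, if a rate perturbation of reaction $j^*$ changes the flux or concentration $\beta$, for generic parameters.

The central result of Brehm and Fiedler \cite[theorem 2.4]{BF18} is \emph{transitivity of influence}. If $j$ is a reaction, and $m\vdash j$ means that metabolite $m$ is an input of $j$, then
\begin{align}
j^*\leadsto m\vdash j\leadsto\beta \quad&\text{implies}\quad j^*\leadsto\beta\,,\label{eq:BF1}\\
j^*\leadsto j\leadsto\beta \quad&\text{implies}\quad j^*\leadsto\beta\,.\label{eq:BF2}
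\end{align}
Besides nondegeneracy, their proof needs two hypotheses. The stoichiometric matrix has full rank, and the partial derivatives of the rates with respect to their inputs are algebraically independent.

Later work has removed the first hypothesis and has clarified the resulting hierarchy. The buffering structures of Okada and Mochizuki \cite{OM16,OM17} confine the response to a subnetwork. Hirono, Gupta and Khammash \cite{HGK23} proved that these structures account for all zero responses which hold regardless of kinetics, also in the presence of conservation laws; see also \cite{YHOM24}. Kuhrs, Telek and Vassena \cite{KTV26} identified metabolite influence with reachability among the blocks of Murota's canonical form \cite{Mur09}.

All these results retain the second hypothesis. It rules out mass action kinetics, as both \cite{BF18} and \cite{Vas20} point out. Mass action does produce additional zero responses. They have been studied through absolute concentration robustness \cite{SF10}, by Gr\"obner basis methods \cite{AL23}, and by classification of networks with two species \cite{CDJ26}. Generic nondegeneracy of mass action systems has been characterized by a rank condition in \cite{FHP25}, and by flags of flats in \cite{CK26}. We are not aware of any transitivity or hierarchy theorem for mass action. The present paper supplies such theorems, and shows where they end.

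We now fix the setting. Let $\cM=\{1,\dots,M\}$ label the metabolites $X_m$, and $\cE=\{1,\dots,E\}$ the reactions $y^j\to\bar y^j$. The stoichiometric matrix $S$ has columns $S^j=\bar y^j-y^j\neq0$, and $m\vdash j$ means $y^j_m\ne0$. A reaction $j$ is \emph{reversible} if the opposite reaction $\bar\jmath$ also belongs to $\cE$. Concentrations evolve by
\begin{equation}
\dot x=S\,r(x)\,.
\end{equation}
We do not restrict the rank of $S$. Let $Q$ be the orthogonal projection onto $(\range S)^\perp$, with columns $Q^m$. The vector $Qx$ collects the conserved quantities. At a steady state $x>0$, the flux vector $v=r(x)$ lies in $\ker S$. We assume that $\ker S$ contains a strictly positive vector.

We split $\cE=\cE_\ma\,\dot\cup\,\cE_\fr$. Reactions in $\cE_\ma$ obey \emph{mass action}, $r_j=k_jx^{y^j}$. Reactions in $\cE_\fr$ are \emph{free}, in the sense of \cite{BF18}. The logarithmic rate matrix $R_{jm}=x_m\partial_{x_m}r_j$ has the entries
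\begin{equation}
R_{jm}=v_jy^j_m\quad(j\in\cE_\ma)\,,\qquad
R_{jm}=\rho_{jm}\quad(m\vdash j\in\cE_\fr)\,,
\end{equation}
with independent variables $\rho_{jm}$. All other entries vanish. Any positive $v\in\ker S$ and any $x>0$ are realized as a steady state by suitable rate constants. Following Clarke \cite{Cla80}, we therefore use
\begin{equation}
p=(v,\rho,x)\in\cP:=\ker S\times\{(\rho_{jm})\}\times\RR^M
\end{equation}
as parameters. The physical values $v>0$, $x>0$ form a nonempty open subset of the linear space $\cP$. A rational function of $p$ therefore vanishes for all physical values if and only if it vanishes identically on $\cP$. The difficulty of mass action lies in the constraint $Sv=0$, which ties the entries of $R$ together.

A \emph{perturbation} is a pair $\alpha=(f,s)\in\RR^E\times\RR^M$. It adds $\varepsilon f$ to the rates, adds $\varepsilon(s-Qs)$ to $\dot x$, and subtracts $\varepsilon Qs$ from $Qx$. The first order responses $\Phi=\delta v$ and $\xi=\delta\log x$ satisfy
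\begin{equation}
\Phi=f+R\xi\,,\qquad S\Phi+Q\diag(x)\,\xi+s=0\,.
\label{eq:lin}
\end{equation}
Eliminating $\Phi$ gives
\begin{equation}
A(p)\,\xi=-(Sf+s)\,,\qquad A(p):=SR+Q\diag(x)\,.
\label{eq:A}
\end{equation}
The matrix $A(p)$ is linear in $p$. The network is \emph{regular} if $\det A(p)\not\equiv0$. We then write $(\Phi^\alpha,\xi^\alpha)$ for the solution of \eqref{eq:lin}.

An \emph{observable} $\beta$ is a fixed linear functional of $(\Phi,\xi)$, and $z^\alpha_\beta$ denotes its value on $(\Phi^\alpha,\xi^\alpha)$. We define
\begin{equation}
\alpha\leadsto\beta\quad:\Longleftrightarrow\quad z^\alpha_\beta\not\equiv0\ \text{ on }\cP\,.
\end{equation}
A reaction $j$ stands for the perturbation $(e_j,0)$, and for the observable $\Phi_j$. A \emph{source} $s\in\RR^M$ stands for the perturbation $(0,s)$. A \emph{monomial} $x^c$, $c\in\RR^M$, stands for the observable $c\cdot\xi$, and metabolite $m$ is the case $c=e_m$. On monomials, reaction $j$ and source $S^j$ have the same effect. For a mass action reaction $j\ne j^*$, flux influence $j^*\leadsto j$ is the same as $j^*\leadsto x^{y^j}$.

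The setting of \cite{BF18} is the special case $\cE_\ma=\emptyset$, $Q=0$. There $v$ does not enter $A(p)$, and our positivity assumption is not needed.

Theorem~\ref{thm:law} below extends \eqref{eq:BF1}, \eqref{eq:BF2} to an exact law for all regular networks. Theorem~\ref{thm:main}, our main result, gives strong transitivity and a complete description of zero responses for networks of channel defect at most one. Theorems~\ref{thm:graph} and~\ref{thm:rev} construct influence graphs, in particular for all reversible mass action networks. Theorem~\ref{thm:sharp} shows that \eqref{eq:BF2} cannot be kept verbatim, and that the bound on the defect cannot be raised. Theorem~\ref{thm:fixed} transfers the results to fixed rate laws, where only rate constants and conserved quantities are generic.

Section~\ref{sec:results} states these theorems. Section~\ref{sec:examples} contains examples and proves theorem~\ref{thm:sharp}. The other proofs occupy sections~\ref{sec:trans}--\ref{sec:fixed}. Section~\ref{sec:comp} comments on computation, and section~\ref{sec:disc} on related ideas and open questions.

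\section{Main results}
\label{sec:results}

Our first result needs no hypothesis beyond regularity.

\begin{thm}\label{thm:law}
Let the network be regular, let $\alpha$ be a perturbation, and let $\beta$ be an observable. Then $z^\alpha_\beta$ is independent of $p$ if and only if the following three conditions hold.
\begin{itemize}
\item[(i)] There is no chain $\alpha\leadsto m\vdash j\leadsto\beta$ with $j\in\cE_\fr$.
\item[(ii)] There is no metabolite $m$ with $\alpha\leadsto m$ and $Q^m\leadsto\beta$.
\item[(iii)] The vector $\tau\in\RR^E$ of two-step responses,
\begin{equation}
\tau_j:=(y^j\cdot\xi^\alpha)\,z^j_\beta\quad(j\in\cE_\ma)\,,\qquad\tau_j:=0\quad(j\in\cE_\fr)\,,
\end{equation}
lies in the row space of $S$ whenever $A(p)$ is invertible.
\end{itemize}
In particular, failure of any one condition implies $\alpha\leadsto\beta$. For monomials $\beta$, conditions (i)--(iii) together are equivalent to $\alpha\not\leadsto\beta$.
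\end{thm}

To recover \cite[theorem 2.4]{BF18}, let $\alpha$ be a reaction or a source. Condition (i) gives \eqref{eq:BF1}. If $\alpha\leadsto j\neq\alpha$, then $\alpha$ influences some input of $j$, by \eqref{eq:lin}. Hence \eqref{eq:BF2} holds for each free reaction $j$, however many of the other reactions obey mass action.

By (iii), mass action intermediaries can cancel only if their fluxes satisfy a linear steady state relation among themselves. Suppose, for example, that every metabolite has a feed $0\to X_m$. Since $\tau$ vanishes at the feeds, $\tau=S^T\lambda$ forces $\lambda=0$. In such networks \eqref{eq:BF2} therefore holds for all reactions $j$.

To obtain a hierarchy we study the linear space of matrices $\cA:=\{A(p)\,|\,p\in\cP\}$. It is spanned by
\begin{equation}
A_w:=\sum_{j\in\cE_\ma}w_jS^j(y^j)^T\ \ (w\in\ker S),\qquad
S^je_m^T\ \ (m\vdash j\in\cE_\fr),\qquad Q^me_m^T\,.
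\label{eq:span}
\end{equation}
A \emph{channel} is a matrix $b\,d^T\in\cA$ of rank one. The nonzero matrices of the last two types in \eqref{eq:span} are channels. So is $S^j(y^j-y^{j'})^T$, for mass action reactions $j,j'$ with parallel columns and $y^j\ne y^{j'}$. In particular, a reversible mass action pair provides the channel $S^j(S^j)^T$.

We call channels $b_1d_1^T,\dots,b_nd_n^T$ \emph{independent} if the $b_i$ are linearly independent and the $d_i$ are linearly independent. The \emph{channel defect} is
\begin{equation}
\kappa:=M-\max\{n\,|\,\text{there are $n$ independent channels}\}\,.
\end{equation}

Two estimates of $\kappa$ are immediate. Suppose first that all reactions are free. Column $m$ of $A(p)$ is then a combination of $Q^m$ and the $S^j$ with $m\vdash j$. By multilinearity of the determinant, regularity lets us pick one of these vectors for each $m$ so as to obtain a basis. Hence $\kappa=0$. For $Q=0$, such a choice is a child selection with nonzero minor, in the language of \cite{BF18}.

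Next let all reactions obey mass action. Choose a set $\cB$ of reversible reactions whose columns form a basis of the span $V_{\rm rev}$ of all reversible columns of $S$. Choose $\cN\subseteq\cM$ such that the $Q^n$, $n\in\cN$, form a basis of $\range Q$. The channels
\begin{equation}
S^q(S^q)^T\quad(q\in\cB)\,,\qquad Q^ne_n^T\quad(n\in\cN)
\label{eq:revchan}
\end{equation}
are independent, as one sees by applying $Q$ to a linear relation. Therefore
\begin{equation}
\kappa\le\rank S-\dim V_{\rm rev}\,.
\label{eq:codim}
\end{equation}

For a subspace $U\subseteq\RR^M$, let $\cA U$ be the span of all $Au$ with $A\in\cA$, $u\in U$. In a regular network $\dim\cA U\ge\dim U$. We call $U$ \emph{buffering} if equality holds. Then $AU=\cA U$ for every invertible $A\in\cA$, and hence
\begin{equation}
s\in\cA U\quad\text{implies}\quad\xi^s(p)\in U\,.
\label{eq:loc}
\end{equation}
For free kinetics, $Q=0$, and coordinate subspaces $U$, this is the law of localization of \cite{OM16}.

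We call influence \emph{strongly transitive} if, for all $s,c\in\RR^M$, all $A'\in\cA$, and all $p$ with $A(p)$ invertible,
\begin{equation}
A'\xi^s(p)\leadsto x^c\quad\text{implies}\quad s\leadsto x^c\,.
\label{eq:T}
\end{equation}
Here $A'\xi^s(p)$ is frozen and used as a new source. Its influence is evaluated at parameters which are independent of $p$.

For $A'=S^je_m^T$ the new source is $\xi^s_mS^j$, and \eqref{eq:T} is \eqref{eq:BF1}. For $A'=A_w$ the new source is the imbalance which the concentration changes $\xi^s$ create along the flux mode $w$. Whatever this imbalance influences must be influenced by $s$. A uniform rescaling of all fluxes in the mode creates no imbalance.

\begin{thm}\label{thm:main}
Let the network be regular, with channel defect $\kappa\le1$. Then the following holds for all $s,c\in\RR^M$.
\begin{itemize}
\item[(i)] We have $s\not\leadsto x^c$ if and only if some buffering subspace $U$ satisfies $s\in\cA U$ and $c\perp U$.
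\item[(ii)] Influence is strongly transitive.
\item[(iii)] Fix any invertible $A_0\in\cA$. The span $U_s$ of all responses $\xi^s(p)$ is the smallest subspace which contains $A_0^{-1}s$ and is invariant under all $A_0^{-1}A$, $A\in\cA$.
\end{itemize}
\end{thm}

By \eqref{eq:codim}, the theorem covers every regular mass action network whose reversible reactions span the stoichiometric subspace up to one dimension. The irreversible reactions may be arbitrarily many, and arbitrarily multimolecular.

For $\kappa=0$, the subspaces $U_s$ can be read from a graph. Fix $M$ independent channels $b_id_i^T$ and expand
\begin{equation}
A(p)=\sum_{l,i}\hat A_{li}(p)\,b_ld_i^T\,,\qquad s=\sum_i\hat s_ib_i\,,\qquad c=\sum_i\hat c_id_i\,.
\label{eq:expand}
\end{equation}
The \emph{influence graph} $\cG$ has vertices $1,\dots,M$, and an edge $i\to l\ne i$ whenever the linear form $\hat A_{li}$ is nonzero. Paths of length zero are admitted throughout.

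\begin{thm}\label{thm:graph}
Assume $\kappa=0$. Then the network is regular, and $s\leadsto x^c$ if and only if $\cG$ contains a directed path from some $i$ with $\hat s_i\ne0$ to some $l$ with $\hat c_l\ne0$.
\end{thm}

We make $\cG$ explicit for mass action networks with $V_{\rm rev}=\range S$. With $\cB,\cN$ as in \eqref{eq:revchan}, the vectors $S^q$, $e_n$ form a basis of $\RR^M$. Let $\supp c\subseteq\cB\cup\cN$ denote the support of $c$ \emph{in this basis}. Draw edges between distinct elements of $\cB\cup\cN$ by the rules
\begin{equation}
\begin{aligned}
i\to q\in\cB\quad&\text{if } q\in\supp S^j \text{ and } i\in\supp(y^j-y^q)\text{ for some }j\in\cE\,,\\
i\to n\in\cN\quad&\text{if } n\in\supp e_m\text{ and } i\in\supp e_m\text{ for some }m\in\cM\,.
\end{aligned}
\label{eq:edges}
\end{equation}
The \emph{modules} of a network are the parts of the finest partition of $\cE$ whose column spans in $S$ form a direct sum. They are the minimal independent subnetworks in the sense of \cite{Fei87}. We call $x^{S^j}$ the \emph{quotient} of reaction $j$.

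\begin{thm}\label{thm:rev}
Let all reactions obey mass action, and let the reversible reactions span $\range S$.
\begin{itemize}
\item[(i)] The network is regular, and $j^*\leadsto x^c$ if and only if the graph \eqref{eq:edges} contains a directed path from $\supp S^{j^*}$ to $\supp c$.
\end{itemize}
Assume, in addition, that all reactions are reversible.
\begin{itemize}
\item[(ii)] For each reaction $j^*$ and each module $C$, exactly one of the following holds.
\begin{itemize}
\item[(a)] The reaction $j^*$ influences the quotients of all $j\in C$, and every monomial which is influenced by some $j\in C$.
\item[(b)] The reaction $j^*$ lies outside $C$ and influences no quotient in $C$. It changes all fluxes in $C$ by the same relative amount, possibly zero.
\end{itemize}
\item[(iii)] Self-influence $j^*\leadsto j^*$ fails if and only if $j^*$ and its reverse form a module, and $j^*\not\leadsto x^{\bar y^{j^*}}$.
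\end{itemize}
\end{thm}

In reversible networks, therefore, the relation ``$j^*$ influences the quotient of $j$'' is reflexive and transitive. It is the proper substitute for flux influence. For monomial targets $\beta$, the verbatim statement \eqref{eq:BF2} fails exactly when some module is in case (b) with a nonzero amount.

The next theorem marks the limits of these results.

\begin{thm}\label{thm:sharp}
The following occur among regular networks with pure mass action kinetics and $Q=0$.
\begin{itemize}
\item[(i)] Every binary relation on a finite set is the flux influence relation among suitably chosen reactions of a reversible network.
\item[(ii)] Strong transitivity fails for a network with $\kappa=\rank S-\dim V_{\rm rev}=2$. This network has four metabolites and at most two reactant molecules per reaction, and its positive steady states are linearly stable.
\item[(iii)] Strong transitivity fails for a weakly reversible network whose complexes form a single directed cycle.
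\end{itemize}
In cases (ii) and (iii), some zero response is not explained by any buffering subspace.
\end{thm}

Finally we return from the variables $p$ to the parameters of a concrete model. Give each free reaction a fixed rate law
\begin{equation}
r_j=k_j\prod_{m\vdash j}g_{jm}(x_m)\,,
\end{equation}
where each $g_{jm}$ is positive and real analytic on $(0,\infty)$. Let $\epsilon_{jm}(u):=u\,g_{jm}'(u)/g_{jm}(u)$ denote the elasticities.

\begin{thm}\label{thm:fixed}
Let the network be regular. Assume, for each $m$, that the functions $1$, $u$, and $\epsilon_{jm}(u)$ with $m\vdash j\in\cE_\fr$ are linearly independent. Then positive steady states exist on a nonempty open set of parameters $(k,Qx)$. For Lebesgue almost all parameters, every positive steady state has invertible $A(p)$, and satisfies
\[
z^{j^*}_\beta\ne0\quad\Longleftrightarrow\quad j^*\leadsto\beta\qquad\text{for all }j^*\in\cE,\ \beta\in\cE\cup\cM\,.
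\]
\end{thm}

For pure mass action the independence assumption is automatic. For Michaelis-Menten factors $g_{jm}(u)=u/(K_{jm}+u)$, it holds as soon as the constants $K_{jm}>0$ are distinct for each fixed $m$. Indeed the elasticities then have distinct poles. Even in the setting of \cite{BF18}, these constants therefore need not be generic.

\section{Theoretical examples}
\label{sec:examples}

We begin with two illustrations. The first is the familiar network
\[
1:\ 0\to X_1\,,\qquad 2:\ X_1\to0\,,\qquad 3:\ X_1+X_2\to2X_2\,,\qquad 4:\ X_2\to0\,,
\]
with mass action kinetics. Here
\[
A(p)=\begin{pmatrix}-v_2-v_3&-v_3\\ v_3&0\end{pmatrix},
\]
so that $\kappa=1$. The subspace $U=\RR e_2$ is buffering, with $\cA U=\RR e_1\ni S^1$. This explains why the feed does not influence $x_1=k_4/k_3$. With free kinetics it would. Note that $1\leadsto3\leadsto X_1$, so \eqref{eq:BF2} fails.

The second illustration is the reversible network
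\[
1:\ 0\rightleftharpoons X_1\,,\quad 2:\ X_1\rightleftharpoons X_2\,,\quad 3:\ X_2\rightleftharpoons0\,,\quad 4:\ X_1+X_3\rightleftharpoons X_1+X_4\,,
\]
which conserves $x_3+x_4$. Labels refer to the forward reactions. For $\cB=\{1,2,4\}$ and $\cN=\{X_3\}$, rule \eqref{eq:edges} yields the edges $1\to2$, $2\to1$, and $4\to X_3$. The feed $1$ rescales both fluxes of pair $4$, through the catalyst $X_1$, but it influences neither $X_3$ nor $X_4$. Now add the pair $5$: $X_2+X_3\rightleftharpoons X_2+X_4$, with a second catalyst. Since $y^5-y^4=S^2$, the edge $2\to4$ appears. The feed then influences every metabolite.

In the following proof we use an elementary observation. At first order, adding $\varepsilon$ to a mass action rate $r_j$ amounts to multiplying $k_j$ by $1+\varepsilon/v_j$. Hence
\begin{equation}
z^j_{x^c}=\frac1{v_j}\,\frac{\partial\log x^c}{\partial\log k_j}\,.
\label{eq:logder}
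\end{equation}

\begin{proof}[\textbf{Proof of theorem~\ref{thm:sharp}}]
(i) Given a relation $\sim$ on $\{1,\dots,M\}$, put $h_l:=\sum_{i\sim l}X_i$. Consider the pairs $h_l\rightleftharpoons h_l+X_l$, with rate constants $k_l^+,k_l^-$. The network is regular by theorem~\ref{thm:rev}. Its positive steady state is $x_l=k_l^+/k_l^-$. The backward reaction $j_l$ has the flux
\[
k_l^+\prod_{i\sim l}\,(k_i^+/k_i^-)\,.
\]
Hence $j_i\leadsto j_l$ if and only if $i\sim l$.

(ii) Consider the network
\begin{equation}
\begin{aligned}
1&:\ X_4\to X_1+X_3+X_4\,,&\qquad 5&:\ X_2+X_4\to2X_2+X_3+X_4\,,\\
2&:\ X_2\to X_1\,,& 6&:\ X_3+X_4\to X_4\,,\\
3&:\ X_2+X_3\to X_3\,,& 7,\bar7&:\ 0\rightleftharpoons X_4\,.\\
4,\bar4&:\ X_1+X_3\rightleftharpoons X_3\,,
\end{aligned}
\label{eq:ex2}
\end{equation}
The equations $Sv=0$ read
\[
v_4-v_{\bar4}=v_1+v_2\,,\qquad v_5=v_2+v_3\,,\qquad v_6=v_1+v_5\,,\qquad v_7=v_{\bar7}\,.
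\]
So $\rank S=4$, while $V_{\rm rev}$ is spanned by $e_1,e_4$. At a positive steady state, the Jacobian is block triangular, with the diagonal blocks
\[
-k_{\bar7}\,,\qquad\begin{pmatrix}0&-k_3x_2\\k_5x_4&-k_6x_4\end{pmatrix},\qquad-k_4x_3
\]
for $X_4$, for $(X_2,X_3)$, and for $X_1$. This proves regularity and linear stability.

The flux relations imply Ptolemy's identity
\begin{equation}
(v_4-v_{\bar4})\,v_5=v_1v_3+v_2v_6\,.
\label{eq:ptolemy}
\end{equation}
Insert the mass action rates and cancel the common factor $x_2x_3x_4$ to obtain
\[
x_1=\frac{k_{\bar4}k_5+k_1k_3+k_2k_6}{k_4k_5}\,.
\]
Thus $7\not\leadsto X_1$. Moreover \eqref{eq:logder} gives $z^1_{X_1}=v_3/(v_4v_5)$ and $z^6_{X_1}=v_2/(v_4v_5)$.

Now choose $v_4=v_6=3$, $v_5=2$, and all other fluxes equal to $1$. Substitution in \eqref{eq:A} confirms $\xi^7=(0,3,2,1)$. For the flux mode $w=e_1+e_4+e_6\in\ker S$ we find
\[
A_w\,\xi^7=S^1+2S^4+3S^6=S^6-S^1\,.
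\]
The response of $\log x_1$ to this source is $(v_2-v_3)/(v_4v_5)\not\equiv0$. So \eqref{eq:T} fails for $s=S^7$, $c=e_1$. We have $\kappa\le2$ by \eqref{eq:codim}, and hence $\kappa=2$ by theorem~\ref{thm:main}.

(iii) Consider the cycle
\begin{equation}
\begin{aligned}
0&\xrightarrow{1}X_1+X_2\xrightarrow{2}X_1+X_4\xrightarrow{3}X_2+X_3\xrightarrow{4}X_3\xrightarrow{5}2X_3+X_4\\
&\xrightarrow{6}3X_4\xrightarrow{7}3X_4+X_5\xrightarrow{8}X_5\xrightarrow{9}0\,.
\end{aligned}
\end{equation}
Here $\rank S=5$, and $Sv=0$ is equivalent to
\[
v_3=v_1\,,\quad v_4=2v_1-v_2\,,\quad2v_6=v_1+v_5\,,\quad3v_8=v_2+2v_5\,,\quad v_7=v_9\,.
\]
Let $A_0$ be the matrix $A(p)$ at $v=(1,\dots,1)$. Summation around the cycle gives $\xi^TA_0\xi=-\frac12\sum_j(S^j\cdot\xi)^2$. So $A_0$ is invertible.

The flux relations imply $3v_1v_8=v_4v_5+2v_2v_6$. The mass action rates, together with $v_1=v_3$, imply $v_2v_6/(v_4v_5)=k_1k_2k_6/(k_3k_4k_5)$. Combining the two identities, we obtain
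\[
x^c:=\frac{x_4^3\,x_5}{x_2\,x_3^2}=\frac{k_3k_4k_5+2k_1k_2k_6}{3k_1k_3k_8}\,.
\]
Thus $7\not\leadsto x^c$. By \eqref{eq:logder}, the responses of $x^c$ to reactions $5,6,8$ are $v_4$, $2v_2$, $-3v_1$, respectively, each divided by $3v_1v_8$.

Substitution confirms $39\,\xi^7=(6,-5,4,-6,21)$ at $v=(1,\dots,1)$. For $w=6e_5+3e_6+4e_8\in\ker S$ we find
\[
39\,A_w\,\xi^7=24S^5+6S^6+12S^8\,.
\]
The response of $x^c$ to this source is
\[
\frac{24v_4+12v_2-36v_1}{3v_1v_8}=\frac{4(v_1-v_2)}{v_1v_8}\not\equiv0\,.
\]
So \eqref{eq:T} fails again.

In either example, suppose that a buffering subspace $U$ satisfied $S^7\in\cA U$ and $c\perp U$. By \eqref{eq:loc} we would have $\xi^7\in U$, hence $A_w\xi^7\in\cA U$, and hence $A_w\xi^7\not\leadsto x^c$. This contradiction proves the last claim.
\end{proof}

\section{Transitivity}
\label{sec:trans}

We prove theorems~\ref{thm:law} and~\ref{thm:main}. The first proof uses the device of Brehm and Fiedler, differentiation of the response with respect to the rate matrix. We restrict it to those directions which the kinetics allows.

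\begin{proof}[\textbf{Proof of theorem~\ref{thm:law}}]
Differentiate \eqref{eq:lin} with respect to $p$, in a direction $p'=(w,\rho',x')\in\cP$. Since $R$ is linear in $p$, its derivative is $R'=R(p')$. The derivatives $\Phi',\xi'$ of the response satisfy
\[
\Phi'=R'\xi^\alpha+R\xi'\,,\qquad S\Phi'+Q\diag(x)\xi'+Q\diag(x')\xi^\alpha=0\,.
\]
So $(\Phi',\xi')$ is the response to the perturbation $(R'\xi^\alpha,\,Q\diag(x')\xi^\alpha)$. By linearity,
\begin{equation}
\partial_{p'}z^\alpha_\beta=\sum_{m\vdash j\in\cE_\fr}\rho'_{jm}\,\xi^\alpha_m\,z^j_\beta
+\sum_{m}x'_m\,\xi^\alpha_m\,z^{Q^m}_\beta+w\cdot\tau\,.
\label{eq:deriv}
\end{equation}
The directions $\rho'$, $x'$, and $w\in\ker S$ are independent. A product of rational functions vanishes identically only if one factor does. Therefore \eqref{eq:deriv} vanishes identically, for all $p'$, exactly when (i)--(iii) hold. This is the case if and only if the rational function $z^\alpha_\beta$ is constant.

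For a monomial $\beta$, equation \eqref{eq:A} shows that $z^\alpha_\beta$ is homogeneous of degree $-1$ in $p$. It can only be constant if it is zero.
\end{proof}

Formula \eqref{eq:deriv} evaluates both steps of a chain at the same parameter $p$. Strong transitivity requires two independent parameters, and needs a different argument. We use Rado's theorem \cite{Rad42}: \emph{finite sets $F_1,\dots,F_N$ of vectors admit linearly independent representatives $u_i\in F_i$ if and only if $\bigcup_{i\in J}F_i$ spans a space of dimension at least $|J|$, for every index set $J$.}

Let the network be regular, with arbitrary defect $\kappa$. Choose $n=M-\kappa$ independent channels $b_id_i^T$, and extend the $b_i$ and the $d_i$ to two bases of $\RR^M$. Pass to the coordinates \eqref{eq:expand}. This preserves $c^TA^{-1}s$. It also carries buffering subspaces, and the conditions $s\in\cA U$ and $c\perp U$, to their counterparts. Dropping hats, we may thus assume
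\begin{equation}
e_ie_i^T\in\cA\qquad\text{for }1\le i\le n\,.
\label{eq:diag}
\end{equation}
For given $s,c$, consider the linear space of bordered matrices
\begin{equation}
\cH:=\left\{\begin{pmatrix}A&\sigma s\\\sigma'c^T&0\end{pmatrix}\,\middle|\,A\in\cA,\ \sigma,\sigma'\in\RR\right\}.
\end{equation}
Their determinants are $-\sigma\sigma'c^T\adj(A)\,s$. Hence $s\not\leadsto x^c$ if and only if all members of $\cH$ are singular.

For $J\subseteq\{1,\dots,M+1\}$, put $J_0:=J\cap\{1,\dots,n\}$. Let $H[J]$ denote the block of $H\in\cH$ which consists of the columns in $J$ and the rows outside $J_0$.

\begin{lem}\label{lem:block}
We have $s\not\leadsto x^c$ if and only if there is a set $J$ such that
\begin{equation}
\rank H[J]<|J|-|J_0|\qquad\text{for all }H\in\cH\,.
\label{eq:block}
\end{equation}
Moreover $|J|-|J_0|\le\kappa+1$.
\end{lem}

\begin{proof}[\textbf{Proof}]
The last claim holds because only $\kappa+1$ indices exceed $n$. If \eqref{eq:block} holds, the columns $J$ of any $H\in\cH$ have rank less than $|J|$. So $H$ is singular.

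Conversely, let all members of $\cH$ be singular. Each block $H[J]$ attains its maximal rank on a dense open subset of $\cH$. We may therefore fix one $H\in\cH$ which maximizes all these ranks simultaneously. Put
\[
F_i:=\{He_i,\,e_i\}\quad(i\le n)\,,\qquad F_i:=\{He_i\}\quad(i>n)\,.
\]
Suppose these sets had independent representatives. Then $H\diag(\theta)+\diag(t)$ would be invertible, for some $\theta$ and some $t$ with $t_i=0$ for $i>n$. After a small perturbation all $\theta_i$ are nonzero. So $H+\diag(t_i/\theta_i)$ would be invertible. But this matrix belongs to $\cH$, by \eqref{eq:diag}, which is a contradiction.

By Rado's theorem, some union $\bigcup_{i\in J}F_i$ therefore spans a space of dimension less than $|J|$. That dimension is $|J_0|+\rank H[J]$. By the choice of $H$, this proves \eqref{eq:block}.
\end{proof}

\begin{proof}[\textbf{Proof of theorem~\ref{thm:main}(i)}]
Sufficiency is \eqref{eq:loc}. For necessity, assume $s\not\leadsto x^c$, and choose $J$ as in lemma~\ref{lem:block}. Let $r$ be the maximal rank of the blocks $H[J]$. Then
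\begin{equation}
|J_0|+r<|J|\,,\qquad r\le\kappa\le1\,.
\label{eq:r}
\end{equation}

We first find a subspace $V\subseteq\RR^{M+1}$ such that
\begin{equation}
\dim\cH V<\dim V\,.
\label{eq:shrunk}
\end{equation}
If $r=0$, take the coordinate subspace $V=\RR^J$. Then $\cH V\subseteq\RR^{J_0}$, and \eqref{eq:shrunk} follows from \eqref{eq:r}.

Let $r=1$. The blocks $H[J]$ form a linear space. Any two nonzero blocks have the same range or the same kernel, because otherwise their sum has rank two. If two of them have different ranges, then every nonzero block differs in range from one of the two, and so shares their common kernel. Hence all nonzero blocks have the same range, or all have the same kernel. In the first case take $V=\RR^J$, and note $\dim\cH V\le|J_0|+1<|J|$. In the second case let $V\subset\RR^J$ be the common kernel. Then $\cH V\subseteq\RR^{J_0}$, and $|J_0|<|J|-1=\dim V$. This establishes \eqref{eq:shrunk}.

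Let $U$ be the projection of $V$ to the first $M$ coordinates. Let $L\subseteq\RR$ be its projection to the last coordinate. Since $A,\sigma,\sigma'$ vary independently,
\[
\cH V=(\cA U+Ls)\times(c^TU)\,.
\]
Using regularity, \eqref{eq:shrunk}, and $V\subseteq U\times L$, we obtain
\[
\dim U\ \le\ \dim\cA U\ \le\ \dim(\cA U+Ls)+\dim(c^TU)\ <\ \dim V\ \le\ \dim U+\dim L\,.
\]
Therefore $L=\RR$, and the first two inequalities are equalities. So $U$ is buffering, $s\in\cA U$, and $c\perp U$.
\end{proof}

\begin{proof}[\textbf{Proof of theorem~\ref{thm:main}(ii), (iii)}]
Assume $s\not\leadsto x^c$, and choose $U$ as in (i). By \eqref{eq:loc} we have $\xi^s(p)\in U$, so that $A'\xi^s(p)\in\cA U$. By \eqref{eq:loc} again, all responses to this source lie in $U\perp c$. This proves (ii).

A subspace $U$ is buffering if and only if $\cA U=A_0U$, that is, if and only if it is invariant under all $A_0^{-1}A$. For such $U$, the condition $s\in\cA U$ means $A_0^{-1}s\in U$. Let $W$ be the smallest subspace described in (iii). Then $U_s\subseteq W$, by \eqref{eq:loc}. Conversely, let $c\perp U_s$. The subspace $U$ provided by (i) contains $W$, so $c\perp W$. Hence $U_s=W$.
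\end{proof}

\section{Influence graphs}
\label{sec:graphs}

The next proof is the classical path expansion of a matrix inverse; compare \cite{Gil94}. Only the diagonal entries need to vary independently, and this is what $\kappa=0$ provides.

\begin{proof}[\textbf{Proof of theorem~\ref{thm:graph}}]
We work in the coordinates \eqref{eq:expand} and drop hats. Then $\cA$ contains all diagonal matrices. In particular the network is regular.

Let $I$ be the set of vertices which are reachable from $\{i\,|\,s_i\ne0\}$. Every $A\in\cA$ maps $\RR^I$ into itself, and $s\in\RR^I$. So $\xi^s\in\RR^I$. If there is no path as in the theorem, then $c\perp\RR^I$, and $s\not\leadsto x^c$.

Suppose that a path exists. Choose $N\in\cA$ with zero diagonal, and with $N_{li}\ne0$ on all edges $i\to l$. Let $T=\diag(t_1,\dots,t_M)$ with small $t_i\ne0$. Then $T^{-1}-N\in\cA$, and the Neumann series gives
\begin{equation}
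c^T(T^{-1}-N)^{-1}s=\sum c_{i_\ell}N_{i_\ell i_{\ell-1}}\cdots N_{i_1i_0}s_{i_0}\;t_{i_0}\cdots t_{i_\ell}\,.
\label{eq:walks}
\end{equation}
The sum runs over all walks $i_0\to\dots\to i_\ell$ in $\cG$. Pick a shortest walk with $s_{i_0}c_{i_\ell}\ne0$. Its vertex $i_\nu$ has distance exactly $\nu$ from $\{i\,|\,s_i\ne0\}$. Any contributing walk with the same monomial in $t$ has the same length and the same vertices. It is also shortest, and so it visits these vertices in the same order. The monomial therefore occurs only once in \eqref{eq:walks}, with nonzero coefficient. Hence $s\leadsto x^c$.
\end{proof}

\begin{proof}[\textbf{Proof of theorem~\ref{thm:rev}}]
(i) The channels \eqref{eq:revchan} show $\kappa=0$. Write $[c]_i$ for the coordinates of $c$ in the basis $S^q,e_n$. Then
\[
S^j=\sum_{q\in\cB}[S^j]_q\,S^q\,,\qquad Q^m=\sum_{n\in\cN}[e_m]_n\,Q^n\,.
\]
The equation $Sv=0$ says $\sum_jv_j[S^j]_q=0$, for each $q\in\cB$. We may therefore subtract $y^q$ in row $q$, and write
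\[
SR=\sum_{q\in\cB}S^q\sum_{j\in\cE}v_j[S^j]_q\,(y^j-y^q)^T\,.
\]
The terms with $j\in\cB$ vanish. Hence the coefficients in \eqref{eq:expand} are
\[
\hat A_{qi}=\sum_{j\notin\cB}v_j\,[S^j]_q\,[y^j-y^q]_i\,,\qquad
\hat A_{ni}=\sum_mx_m\,[e_m]_n\,[e_m]_i\,.
\]
The $v_j$ with $j\notin\cB$, together with the $x_m$, are linear coordinates on $\cP$. So $\cG$ is the graph \eqref{eq:edges}, and theorem~\ref{thm:graph} applies.

(ii) Join each reaction $j$ to all $q\in\supp S^j$ by undirected \emph{links}. The column spans of the resulting components form a direct sum. Conversely, no link can leave a part of a direct decomposition. Hence the components are the modules.

Let $i,q\in\supp S^j$ be distinct. The vectors $y^{\bar\jmath}-y^q$ and $y^j-y^q$ differ by $S^j$. At least one of them has $i$ in its support, and so $i\to q$ is an edge. It follows that the vertices of $C\cap\cB$ are mutually reachable in $\cG$, for each module $C$.

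Let $I$ be the set of vertices reachable from $\supp S^{j^*}$. If $I$ meets $C\cap\cB$, then it contains $\supp S^j$ for all $j\in C$. Alternative (a) follows from (i). Otherwise $j^*\notin C$, and $j^*$ influences no quotient in $C$. Moreover, no edge leads from $I$ into $C\cap\cB$. For linked reactions $j,q\in C$, the support of $y^j-y^q$ therefore avoids $I$, and (i) gives $y^j\cdot\xi^{j^*}=y^q\cdot\xi^{j^*}$. Since $C$ is connected by links, $\Phi_j^{j^*}/v_j=y^j\cdot\xi^{j^*}$ is the same for all $j\in C$. This is alternative (b).

(iii) Suppose that $j^*$ and its reverse form a module. Then $S\Phi^{j^*}=0$ forces their two flux responses to agree. The response of the reverse flux is a positive multiple of $\bar y^{j^*}\!\cdot\xi^{j^*}$, which settles this case.

Otherwise the remaining reactions span $\range S$, and we can choose $\cB$ among them. The sum of the channels \eqref{eq:revchan} is then an invertible matrix $A(p')$, for some $p'=(w,x')\in\cP$ with $w_{j^*}=0$. Along $p+tp'$, $t\to\infty$, the value $v_{j^*}$ stays fixed and $\xi^{j^*}\to0$. Hence $\Phi^{j^*}_{j^*}\to1$, and $j^*\leadsto j^*$.
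\end{proof}

\section{Fixed rate laws}
\label{sec:fixed}

\begin{proof}[\textbf{Proof of theorem~\ref{thm:fixed}}]
Write \eqref{eq:lin} as $B\,(\Phi,\xi)=-\alpha$, with
\[
B=\begin{pmatrix}-\mathrm{id}&R\\S&Q\diag(x)\end{pmatrix}.
\]
Then $\det B=\pm\det A$, and
\[
z^\alpha_\beta\,\det B=\det\begin{pmatrix}B&\alpha\\\beta^T&0\end{pmatrix}.
\]
Let $F(v,\rho,x)$ be either $\det B$, or one of the finitely many bordered determinants with $\alpha=j^*\leadsto\beta\in\cE\cup\cM$. By assumption, $F$ is a nonzero polynomial on $\cP$. Fix a positive $v\in\ker S$ such that $F(v,\cdot,\cdot)\not\equiv0$.

The group of variables $u_m:=(x_m,(\rho_{jm})_j)$ enters only one column of the determinant, and does so affinely. Hence $F$ is affine in each $u_m$, separately. The given rate laws confine $u_m$ to the curve
\[
u\mapsto\big(u,\,(v_j\epsilon_{jm}(u))_j\big)\,,\qquad u>0\,.
\]
By linear independence, no nonzero affine function vanishes on this curve. Start from any point where $F\ne0$. We can move $u_1,\dots,u_M$ onto their curves, one after the other, and keep $F\ne0$.

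Thus $F$ restricts to a nonzero analytic function on the connected manifold $\Sigma$ of positive pairs $(v,x)\in\ker S\times\RR^M$. Its zero set in $\Sigma$ has measure zero. Every positive steady state, for any choice of parameters, is a point of $\Sigma$. Its parameters $(k,Qx)$ depend analytically on that point. Both $\Sigma$ and the parameter space have dimension $E+M-\rank S$. The image of a null set is therefore a null set.

For parameters outside the union of these finitely many images, no $F$ vanishes at any positive steady state. This gives invertibility, and $z^{j^*}_\beta\neq0$ whenever $j^*\leadsto\beta$. The other responses vanish by definition. Finally, a positive steady state with $\det B\ne0$ exists, and it persists on an open set of parameters by the implicit function theorem.
\end{proof}

\section{Computational aspects}
\label{sec:comp}

Let the stoichiometric coefficients be rational. Under the assumptions of theorem~\ref{thm:rev}, Gaussian elimination produces the graph \eqref{eq:edges}, and a graph search produces all influences. The procedure is deterministic and takes polynomial time. It needs neither symbolic inversion nor random evaluation.

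The theorems only require an upper bound on $\kappa$. Among the explicit channels listed after \eqref{eq:span}, a largest independent family can be found by linear matroid intersection \cite{Edm70}. If this family has at least $M-1$ members, and one invertible $A_0\in\cA$ is known, theorem~\ref{thm:main}(iii) yields $U_s$ after at most $M$ rounds of linear algebra.

For arbitrary defect, lemma~\ref{lem:block} certifies each zero response of a monomial by the vanishing of minors of size at most $\kappa+1$. The randomized test of \cite{BF18} also remains available, with $v$ sampled from $\ker S$.

\section{Conclusions and discussion}
\label{sec:disc}

The natural hope would be that transitivity, and the completeness of buffering structures, extend to all mass action networks. Theorem~\ref{thm:sharp} disproves this, even for weakly reversible networks. What holds without restriction is the exact law of theorem~\ref{thm:law}. The full hierarchy holds up to channel defect one, and the number one is optimal. Independence of all rate derivatives, as assumed in \cite{BF18,HGK23,KTV26}, is one way to obtain defect zero. Reversibility is another.

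The linear algebra behind the threshold has classical roots. Singular matrix spaces which are spanned by matrices of rank one always shrink some subspace, as in \eqref{eq:shrunk}; see Lov\'asz \cite{Lov89}. Lemma~\ref{lem:block} is a form of the K\"onig-Egerv\'ary theorem for mixed matrices \cite{Mur09}. The iteration in theorem~\ref{thm:main}(iii) is a generalized Wong sequence \cite{IKQS15}. Matrix spaces of rank at most one have a common range or a common kernel. At rank two the skew-symmetric $3\times3$ matrices appear, which are all singular but shrink no subspace \cite{EH88}. Our first counterexample rests on the same phenomenon. Identity \eqref{eq:ptolemy} expresses a linear dependence among three products of linear forms. This is the net structure of the braid arrangement \cite{FY07}. The point of \eqref{eq:ex2} is that mass action can realize this identity, as perfect adaptation of a stable steady state, for all rate constants which admit a positive steady state.

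Some limits should be stated. We have treated rate constants as independent, and have not imposed thermodynamic cycle conditions on them. We have not determined the signs of responses. A zero response persists under finite perturbations along any branch of nondegenerate positive steady states, by integration. We make no claim about jumps between branches, or about complete knockouts.

Finally, $\kappa\le1$ is sufficient for strong transitivity, but we do not characterize the strongly transitive networks of larger defect. We also do not know whether influence in an arbitrary mass action network can be decided deterministically in polynomial time. The counterexamples of section~\ref{sec:examples} show that a search for buffering subspaces cannot do it.

\end{document}
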